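\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\pto}{\overset{p}{\to}}

\title{Travel Bans on Arbitrary Networks:\\ A Proof of the Effective Distance Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forecasts of when an epidemic will reach a city rest on the effective distance law, which says that arrival times are proportional to a logarithmic distance in the travel network. The law is supported by data, simulations and formal calculations. We prove it for a stochastic SIR epidemic on any number of communities with a common growth rate $\lambda$. As the per capita travel rate tends to zero, the arrival time is $(1+o(1))D/\lambda$, where $e^{-D}$ is the sum, over all walks from the origin, of the product of the travel rates. The error is uniform over all networks whose routes carry enough traffic. The widely used shortest path version of the law fails in the presence of hubs. When routes are thin, or are closed in response to outbreaks, we bound the arrival time on both sides by the same formula in percolated networks. We then determine which communities a worldwide ban protects, and bound the delay that any adaptive policy can achieve while routes remain busy. Finally, with no assumption on the contact networks or the travel network, we show that bans triggered by noticeable outbreaks have a vanishing effect at almost every level of travel.
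\end{abstract}

\section{Introduction}

When a new infectious disease appears, governments elsewhere need to know how long it will take to reach them, and whether restricting travel will change the answer. The standard tool for the first question is effective distance. Brockmann and Helbing \cite{BH13} observed that the arrival times of SARS and of the 2009 H1N1 influenza are roughly linear in a distance computed from airline traffic, in which the length of a route is logarithmic in its flux. Related distances were proposed in \cite{GBB07,GBB08,Ian17}, and they predict arrival times in simulated pandemics very accurately. On the second question, modeling studies find that even drastic restrictions buy little time \cite{HFA06,STW08,Chi20}.

Borgs, Huang and Zhao \cite{BHZ25} recently made the latter finding rigorous for two Erd\H{o}s--R\'enyi communities of size $n$ with travel rate $n^{-\alpha}$. They showed that the second community is reached at time about $\alpha\lambda^{-1}\ln n$, where $\lambda$ is the growth rate, so that a ban imposed once the first outbreak is noticeable comes too late. They expect similar behavior for more communities and other contact networks, with the infection following the best connected paths.

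Real travel networks are large. The airline network in \cite{Ian17} has almost four thousand airports and over fifty thousand routes, with very uneven degrees and fluxes. In such a network the number of paths competes with their length, each city is seeded many times from many directions, and some outbreaks burn out before others begin. Limit theorems on a fixed graph do not see the first effect, and branching approximations ignore the last.

In this paper we allow an arbitrary weighted, directed travel network. The contact network of each community is also arbitrary, provided that an outbreak in it grows at rate $\lambda$. Our main results are three-fold. First, we prove the effective distance law, with an error that is controlled by the per capita travel rate and not by the size or shape of the network. The correct distance is the random walk distance proposed by Iannelli et al.\ \cite{Ian17}. Second, we extend the law to thin routes and reactive closures, where it holds in percolated networks. Third, we use it to evaluate travel restrictions, including adaptive ones. We also prove the law, on arbitrary networks, for the model of \cite{BHZ25} in which individuals leave home and return.

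\paragraph{Related work.}
Metapopulation models of air travel go back to Rvachev and Longini \cite{RL85}. Gautreau, Barrat and Barth\'elemy \cite{GBB07,GBB08} derived a Gumbel law for the first crossing of a route, and proposed both a shortest path distance and a sum over paths. Iannelli et al.\ \cite{Ian17} replaced paths by walks and tested the resulting distance numerically. Jamieson-Lane and Blasius \cite{JB20} computed arrival time distributions in a branching approximation without depletion of susceptibles. For the deterministic equations, Chen, Holzer and Shapiro \cite{CHS18} estimated arrival times by linearization. Armbruster et al.\ \cite{AHRU23} proved that the linear prediction is a lower bound and left the converse open. Their explicit estimates require the travel rate to be small compared with the entries of the mobility matrix.

The closest rigorous stochastic results concern a fixed number of types. Besides \cite{BHZ25}, these include work on rare mutations on a finite graph, with competition \cite{CKS21} and without \cite{Bro23}. For branching populations with equal growth rates, Brouard \cite{Bro23} shows that shortest paths dominate, and he finds the logarithmic corrections. At the other extreme, when only a bounded number of infections leave each community, the question becomes whether a pandemic occurs at all \cite{CV07,BST24}. To our knowledge, no earlier result determines arrival times uniformly over travel networks.

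Two ideas in our proofs are borrowed. Running the randomness on a clock of cumulative infectiousness is in the spirit of Sellke's construction \cite{Sel83}. Turning a sum over paths into a sequence of maxima is a version of the Gumbel perturbation bound of Hazan and Jaakkola \cite{HJ12}.

\section{An SIR Epidemic Model on a Network of Communities}

\paragraph{Contact Networks}
There are $K\ge2$ communities. Community $i$ has a set $V_i$ of $n_i$ residents and a contact graph on $V_i$. Each individual $u$ has an infectious period $L_u\in(0,\infty)$, and each oriented edge $uv$ has a transmission time $T_{uv}>0$. The edge transmits if $T_{uv}<L_u$, and $d(u,v)$ is the length of the shortest path of transmitting edges from $u$ to $v$. These \emph{local data} may have any distribution. They are independent of travel, and we condition on them unless stated otherwise.

\paragraph{SIR Dynamics}
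A \emph{seed} is an infectious contact that a community receives from outside. If community $i$ receives seeds at vertices $v_s$ at times $t_s$, then $u\in V_i$ is infected at time $\min_s(t_s+d(v_s,u))$ and recovers $L_u$ later. The first seed falls at time $0$ on a uniformly random resident $v_0$ of the \emph{origin} $o$. With $I_i(t)$ the number of infectious residents of $i$, we measure an outbreak by its \emph{exposure}, and define the corresponding stopping times:
\[
\Lambda_i(t)=\int_0^tI_i(s)\,ds,\qquad \tau_i(x)=\inf\{t:\Lambda_i(t)>x\}.
\]
Thus $\tau_i(0)$ is the arrival time. The exposure never exceeds $b_i=\sum_{u\in V_i}L_u$. We write $\Lambda^v(t)$ for the exposure produced in an isolated community by a single seed at $v$ at time $0$.

\paragraph{Travel Dynamics}
Each infectious resident of $i$ seeds a uniformly random resident of $k\ne i$ at rate $\rho_{ik}$. Let $R=(\rho_{ik})$, with zero diagonal, and let $\rho=\max_i\sum_k\rho_{ik}$ be the per capita travel rate. A \emph{route} is a pair $e=ik$ with $\rho_e>0$. A \emph{policy} multiplies the rate on route $e$ at time $t$ by a factor $q_e(t)\in[0,1]$, which may depend on the whole history.

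We construct the process from independent Poisson processes $\Pi_e$ on $(0,\infty)$ with intensities $\rho_e$. Each point of $\Pi_{ik}$ carries an independent uniform mark in $V_k$. A point at $\xi$ delivers a seed to its mark when the \emph{route clock} $\Theta_e(t)=\int_0^tq_e(s)\,d\Lambda_i(s)$ reaches $\xi$. Without restrictions, $\Theta_{ik}=\Lambda_i$.

\paragraph{Key parameters}
Fix a target $j\ne o$. For a nonnegative matrix $W$, let $h_W(i)$ be the sum of $W_{i_0i_1}\cdots W_{i_{m-1}i_m}$ over all walks that start at $i_0=i$ and end on their first visit to $j$. In particular $h_W(j)=1$. The \emph{effective distance} is
\[
D(W)=-\ln h_W(o),\qquad D_j=D(R).
\]
It is found by solving one linear system. Up to a constant factor in the rates, $D_j$ is the distance of \cite{Ian17}.

The contact networks enter only through the following conditions.

\begin{definition}
Let $0<\lambda_-\le\lambda_+$, $M\ge1$ and $\pi\in(0,1]$. Community $i$ is \textbf{regular} with \textbf{range} $a_i>0$ if
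\begin{enumerate}[label=(R\arabic*)]
\item $n_i^{-1}\sum_{v\in V_i}\Lambda^v(t)\le Me^{\lambda_+t}$ for all $t\ge0$;
\item at least $\pi n_i$ of its vertices are \textbf{good}, meaning that $\Lambda^v(t)\ge\min\{M^{-1}e^{\lambda_-t}-1,\,a_i\}$ for all $t\ge0$.
\end{enumerate}
\end{definition}

The \emph{take-off time} $\sigma$ is the minimum of $d(v_0,v)$ over good $v\in V_o$. We say that there is a \emph{large outbreak} if $\Lambda^{v_0}(\infty)\ge a_o$. This has probability at least $\pi$. Our asymptotic statements concern sequences of systems, along which the network, the target and all sizes may vary freely. ``With high probability'' (w.h.p.) means with probability tending to $1$.

\begin{definition}
A sequence of systems with ranges $a_i$ has \textbf{growth rate} $\lambda>0$ if for each $\delta\in(0,\lambda)$ there are constants $M$ and $\pi$ such that w.h.p.\ all communities are regular with $\lambda_\pm=\lambda\pm\delta$, and $\sigma$ is bounded in probability conditioned on a large outbreak.
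\end{definition}

\begin{proposition}\label{prop:er}
Let the contact graphs be $G(n_i,c/n_i)$, let the transmission times be independent exponentials of rate $\beta$, and let the infectious periods be independent copies of any variable $L\in(0,\infty)$. Suppose that $\lambda>0$ solves $c\beta\int_0^\infty e^{-(\beta+\lambda)t}\Pr(L>t)\,dt=1$, that $\min_in_i\to\infty$, and that $\ln K=O(\ln\min_in_i)$. Then the systems have growth rate $\lambda$, with ranges $a_i=\epsilon n_i$ for a constant $\epsilon>0$.
\end{proposition}

\paragraph{Explicit Itineraries}
We also consider the travel model of \cite{BHZ25}, extended to $K$ communities. A resident of $i$ who is at home leaves for $k$ at rate $\rho_{ik}$, and returns home at rate $\rho_H$. The itineraries are independent and stationary, except that the first case starts at home in $o$. Each location $k$ has an independent random graph $G_k$ on the whole population, with edge probability $c/n_k$. Its edges are active while both endpoints are in $k$.\footnote{In \cite{BHZ25} the same coin is used for a pair at both locations. The difference only concerns pairs who meet in both.} Active edges transmit at rate $\beta$ and individuals recover at rate $\gamma$, so the growth rate is $\lambda=c\beta-\beta-\gamma$.

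\section{Results}

We first determine the timing of the epidemic (Theorems~\ref{thm:law} and~\ref{thm:perc}), and then use it to evaluate interventions (Theorems~\ref{thm:policy} and~\ref{thm:any}). Theorem~\ref{thm:itin} treats explicit itineraries.

\paragraph{Heuristics.}
If depletion is ignored, the expected size of the outbreak in $j$ is about $e^{\lambda t}h_R(o)$, which reaches $1$ at time $D_j/\lambda$. This suggests a lower bound only. The expectation adds up a huge number of overlapping paths, and it might be carried by rare events.

The reason it is not is a property of exponential variables. If the exposure in $i$ grows like $e^{\lambda t}$, then route $ik$ is first crossed at time $\lambda^{-1}\ln(E_{ik}/\rho_{ik})$, where the $E_{ik}$ are independent standard exponentials. Suppose that the remaining journey from $k$ takes time $-\lambda^{-1}\ln h_R(k)$. The best route out of $i$ then gives a total of
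\[
\frac1\lambda\ln\min_k\frac{E_{ik}}{\rho_{ik}h_R(k)}.
\]
The minimum is exponential with rate $\sum_k\rho_{ik}h_R(k)=h_R(i)$. So a single chain of outbreaks, which takes the luckiest route at each step, is about as fast as all paths together.

\paragraph{Formal statements.}
We call the routes \emph{busy} if $\min_{ik}\rho_{ik}a_i/\ln K\to\infty$, where the minimum is over routes. For the communities of Proposition~\ref{prop:er}, this says that the traffic $n_i\rho_{ik}$ on every route is much larger than $\ln K$.

\begin{theorem}[Effective distance law]\label{thm:law}
Consider systems with growth rate $\lambda$ and busy routes, and suppose that $\rho\to0$. Let $j\ne o$ be reachable from $o$, and let $0\le x<a_j$. Conditioned on a large outbreak,
\begin{equation}\label{eq:law}
\frac{\lambda\,\tau_j(x)}{D_j+\ln(1+x)}\pto1.
\end{equation}
\end{theorem}

There is no condition on the degrees, the diameter, the symmetry of the network, or the speed at which $\rho$ tends to zero.

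\begin{remark}
Let $D^{\rm sp}$ be the length of the shortest path when route $e$ has length $\ln(1/\rho_e)$. If at most $\Delta$ routes leave each community and $\ln\Delta=o(\ln(1/\rho))$, then $D^{\rm sp}/D_j\to1$ by Lemma~\ref{lem:dist}. With hubs this fails. For small $r$, join $o$ to $r^{-2}$ transit communities at rate $r^3$ each, join each of them to $j$ at rate $r$, and add a direct route of rate $r^3$. The direct route is the unique shortest path, and $D^{\rm sp}=3\ln(1/r)$. However $D_j\sim2\ln(1/r)$, whether the direct route is open or closed.
\end{remark}

Theorem~\ref{thm:law} follows from a non-asymptotic result that allows arbitrary routes and reactive closures. Suppose that route $e=ik$ is closed when $\Lambda_i$ reaches a threshold $B_e\in(0,\infty]$. Put $a_e=\min\{a_i,B_e\}$ and $b_e=\min\{b_i,B_e\}$, and define two percolated networks by
\begin{align*}
W^+_e&=(\rho_e+1/b_e)\,\one\{\Pi_e\text{ has a point in }(0,2b_e]\},\\
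W^-_e&=(\rho_e+1/a_e)\,\one\{\Pi_e\text{ has a point in }(0,a_e]\text{ with a good mark}\}.
\end{align*}
In each network the routes are retained independently. If $b_i=O(a_i)$ and $\pi$ is fixed, then in both networks a route is retained with probability $1-e^{-\Theta(\rho_ea_e)}$ and gets a weight of order $\max\{\rho_e,1/a_e\}$.

\begin{theorem}[Arbitrary routes and reactive closures]\label{thm:perc}
Suppose that all communities are regular with parameters $\lambda_\pm$, $M$ and $\pi$. Let $\eta=e^{-\ell}$, where $\ell\ge1$ and
\[
\kappa:=\frac{4\ln(5M\ell/\pi)}{\ell}<1.
\]
Let $j\ne o$, $0\le x<a_j$ and $y\ge0$, and put $H^\pm=D(W^\pm)+\ln(1+x)$.
\begin{enumerate}[label=(\alph*)]
\item On the event that all row sums of $W^+$ are at most $\eta$,
\[
\Pr\big(\lambda_+\tau_j(x)<(1-\kappa)H^+-y\,\big|\,W^+\big)\le e^{-y}.
\]
\item On the event that all row sums of $W^-$ are at most $\eta$ and $\sigma<\infty$,
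\[
\Pr\big(\lambda_-(\tau_j(x)-\sigma)>(1+\kappa)H^-+y\,\big|\,W^-,v_0\big)\le e^{-y}.
\]
\item Each of the two row sum conditions fails with probability at most $Ke^{-a_*(\eta-5\rho)}$, where $a_*=\min_ea_e$.
\end{enumerate}
\end{theorem}

If $\rho\to0$ and $a_*/\ln K\to\infty$, with $M$ and $\pi$ fixed, then (c) allows $\eta\to0$ and hence $\kappa\to0$. Percolation cannot be omitted. Take communities of size $n$, a direct route of rate $n^{-3/2}$, and a detour of three routes of rate $n^{-2/3}$. Then $D_j\sim\frac32\ln n$, but w.h.p.\ the direct route is never used and $\lambda\tau_j(0)\sim2\ln n$.

We now turn to interventions. In the next theorem $q$, $B_e$ and $B$ are deterministic and may vary along the sequence.

\begin{theorem}[Effect of travel restrictions]\label{thm:policy}
Consider the setting of Theorem~\ref{thm:law} and fix $\delta>0$. In (a) and (b) we condition on a large outbreak.
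\begin{enumerate}[label=(\alph*)]
\item \textbf{(Adaptive policies)} Suppose that a policy keeps $q_e(t)\ge q$ on each route $e=ik$ until $\Lambda_i$ reaches $B_e$, and that $q\min_e\rho_ea_e/\ln K\to\infty$. Then w.h.p.
\[
1-\delta\le\frac{\lambda\,\tau_j(x)}{D_j+\ln(1+x)}\le(1+\delta)\Big(1+\frac{\ln(1/q)}{\ln(1/\rho)}\Big).
\]
\item \textbf{(Worldwide ban)} Suppose that all routes are closed at time $\tau_o(B)$, where $0<B<a_o$. If $D_j\le(1-\delta)\ln B$, then \eqref{eq:law} still holds. If $D_j\ge(1+\delta)\ln B$, then w.h.p.\ community $j$ is never infected.
\item \textbf{(Early closure)} If each route is closed when the exposure at its source reaches $B$, and $\rho B<1$, then the expected number of infected communities is at most $1/(1-\rho B)$.
\end{enumerate}
\end{theorem}

The next result needs no regularity. It covers spatial, clustered and scale-free contact networks, and communities with different growth rates. We vary the overall level of travel by multiplying all rates by $n^{-\alpha}$, where $n>1$ is any scale parameter, for instance the population size.

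\begin{theorem}[Bans on arbitrary contact networks]\label{thm:any}
Let the local data and $R$ be arbitrary, let $\epsilon\in(0,1)$, and put $s=\ln(1/\epsilon)/\ln n$. Consider any policy that leaves the routes out of each community $i$ untouched until $\Lambda_i$ reaches $\epsilon b_i$. Let $Z_\alpha$ be the number of members of a given set $U$ infected by a given time $t\le\infty$ without restrictions, let $\tau_\alpha$ be the corresponding value of $\tau_j(x)$, and let $Z^*_\alpha$ and $\tau^*_\alpha$ be their values under the policy. There is a coupling in which
\[
Z_{\alpha+s}\le Z^*_\alpha\le Z_\alpha\quad\text{and}\quad\tau_\alpha\le\tau^*_\alpha\le\tau_{\alpha+s}\quad\text{for all }\alpha.
\]
Consequently, for $\alpha_1<\alpha_2$,
\[
\int_{\alpha_1}^{\alpha_2}(Z_\alpha-Z^*_\alpha)\,d\alpha\le s|U|,\qquad
\int_{\alpha_1}^{\alpha_2}(\tau^*_\alpha-\tau_\alpha)\,d\alpha\le s\,\tau_{\alpha_2+s},
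\]
the second bound holding whenever its right side is finite.
\end{theorem}

Thus, for fixed $\epsilon$, the fraction of people spared tends to zero outside a set of exponents of vanishing measure. If the epidemic takes time $O(\ln n)$, the delay averaged over $\alpha$ is $O(\ln(1/\epsilon))$.

In the last theorem, $n=\sum_in_i\to\infty$, and $\tau_j(x)$ is the first time that more than $x$ residents of $j$ have been infected. A large outbreak means at least $\ln^4n$ infections in total.

\begin{theorem}[Explicit itineraries]\label{thm:itin}
Consider the model with explicit itineraries on a connected network, with $c,\beta,\gamma,\rho_H$ fixed and $\lambda>0$. Suppose that $n_i\rho_{ik}=n_k\rho_{ki}\ge\ln^4n$ on every route, and that $\ln(1/\rho)/\ln\ln n\to\infty$. Then, conditioned on a large outbreak, \eqref{eq:law} holds for $j\ne o$ and $0\le x=o(n_j)$. The upper bound on $\tau_j(x)$ remains valid if everyone is frozen in place at a stopping time that w.h.p.\ exceeds $(1+\delta)D_j/\lambda$, for a fixed $\delta>0$.
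\end{theorem}

For two equal communities with travel rate $n^{-\alpha}$ we have $D_j=\alpha\ln n$. Taking $x=0$ and $x=n^{1-o(1)}$ gives the constants $\alpha$ and $1+\alpha$ found in \cite{BHZ25}.

\section{Discussion}

Our results give an exchange rate between travel restrictions and measures within communities. As long as the routes stay busy, keeping a fraction $q$ of the traffic stretches the timeline by a factor of at most $1+\ln(1/q)/\ln(1/\rho)$, however the restrictions are timed and targeted. Lowering the growth rate everywhere from $\lambda$ to $\lambda'>0$ stretches it by $\lambda/\lambda'$. To leading order, when $\rho=10^{-3}$, cancelling ninety percent of all travel is worth no more than lowering the growth rate by a quarter. Local measures can also protect a single community. If a uniform seed in $j$ produces mean total exposure $\chi$, then the expected exposure in $j$ is at most $\chi\sum_i\rho_{ij}b_i$ under any policy, because $\sum_i\rho_{ij}b_i$ bounds the expected number of seeds.

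The results also show when bans do work. A worldwide ban at exposure $B$ protects the communities at effective distance more than $\ln B$. In \cite{BHZ25} the ban comes at $B$ of order $n$ and the distance is $\alpha\ln n$, so it fails. More remote communities would be saved. Reactive closures contain the epidemic if the threshold is below $1/\rho$, and have no first order effect if it is well above $\ln K/\min_e\rho_e$. Between these thresholds, the outcome is governed by percolation.

Several limitations remain. The law is a first order statement, and its error bound $\kappa$ decays slowly. Corrections of order $\ln\ell$ per route already occur on fixed graphs \cite{Bro23}. The two networks in Theorem~\ref{thm:perc} differ by constant factors, so the theorem does not locate a percolation threshold exactly. We verify regularity only for Erd\H{o}s--R\'enyi communities. For other models it is a question about a single isolated community. Finally, when growth rates differ, Theorem~\ref{thm:perc} places the arrival time only between about $D_j/\lambda_+$ and $D_j/\lambda_-$. We do not know a formula for that case.

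\section{Proof Overview}

\paragraph{The epidemic cannot arrive early.}
We discount each unit of exposure at a rate slightly above $\lambda_+$. The expected discounted exposures satisfy a linear inequality, whose solution is a sum over walks with an extra factor $z$ for each route. A thin route is usually unused, so we first condition on which routes can be used. The Mecke formula shows that this only changes the weights. Concavity of the effective distance then removes the factor $z$, at a relative cost of $\ln z/\ell$ on every network.

\paragraph{One chain of outbreaks arrives on time.}
We follow the chain from the heuristics, but allow only steps that increase $h$ by a large factor. Such a chain never returns to a community, so each step uses fresh randomness. Raising $h$ to a power slightly above $1$ pays for the constant lost at each step. Each community on the chain needs only one good seed, and other seeds can only help.

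\paragraph{Interventions.}
The epidemic is monotone in the route clocks. This compares any adaptive policy with a fixed one, and gives Theorems~\ref{thm:policy} and~\ref{thm:any}.

\paragraph{Explicit itineraries.}
This model is not monotone, since an individual who is infected earlier may recover before a trip. We obtain the lower bound by counting chains of infections. For the upper bound we replace the single chain by groups of communities with comparable values of $h$, and control their growth with martingale inequalities.

\appendix
\section*{Appendix}

Appendix~\ref{app:prelim} collects basic facts. Appendices~\ref{app:main} and~\ref{app:int} prove Theorems~\ref{thm:law}--\ref{thm:any}, Appendix~\ref{app:er} proves Proposition~\ref{prop:er}, and Appendix~\ref{app:itin} proves Theorem~\ref{thm:itin}.

\section{Preliminaries}\label{app:prelim}

\begin{lemma}\label{lem:dist}
Let $W\ge0$ have row sums at most $\eta=e^{-\ell}<1$, and write $h=h_W$.
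\begin{enumerate}[label=(\alph*)]
\item For $i\ne j$ we have $h(i)=\sum_kW_{ik}h(k)\le\eta$. In particular $D(W)\ge\ell$. Moreover $\sum_{m\ge0}W^m(o,j)\le h(o)/(1-\eta)$.
\item For $1\le z<1/\eta$ and $0<q\le1$,
\[
D(zW)\ge\Big(1-\frac{\ln z}{\ell}\Big)D(W),\qquad D(qW)\le\Big(1+\frac{\ln(1/q)}{\ell}\Big)D(W).
\]
\item If each row has at most $\Delta<1/\eta$ nonzero entries, then $(1-\ell^{-1}\ln\Delta)D^{\rm sp}\le D(W)\le D^{\rm sp}$, where $e^{-D^{\rm sp}}$ is the largest weight of a walk from $o$ to $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any substochastic matrix, $h$ is a hitting probability, so $h\le1$. Part (a) follows by decomposing a walk at its first step, and at its first visit to $j$.

For (b) we may assume $D(W)<\infty$. The function $f(s)=D(e^{-s}W/\eta)$ is minus the logarithm of a sum of exponentials of linear functions, so it is concave on $[0,\infty)$. Since $W/\eta$ is substochastic, $f(0)\ge0$. Hence $f(s)/s$ is nonincreasing. Compare $s=\ell$ with $s=\ell-\ln z$ and $s=\ell+\ln(1/q)$.

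For (c), let $p=\ell^{-1}\ln\Delta$. Raising the nonzero entries of $W$ to the power $p$ gives a substochastic matrix. A walk of weight $w$ has $w\le e^{-(1-p)D^{\rm sp}}w^p$, and we sum over walks. The other inequality is immediate.
\end{proof}

Set $\Lambda^v(t)=0$ for $t\le0$. The contribution of an individual to the exposure is the largest of the contributions that it would make under the seeds taken one at a time. Hence
\begin{equation}\label{eq:sandwich}
\max_s\Lambda^{v_s}(t-t_s)\le\Lambda_i(t)\le\sum_s\Lambda^{v_s}(t-t_s).
\end{equation}
By the triangle inequality, $\Lambda_i(t)\ge\Lambda^v(t-t')$ whenever $v\in V_i$ is infected by time $t'$. In particular:
\begin{equation}\label{eq:good}
\text{if a good vertex of $i$ is infected by time $t'$, then $\Lambda_i\big(t'+\lambda_-^{-1}\ln(M(1+x))\big)\ge x$ for all $x\le a_i$.}
\end{equation}
For $x<a_i$, the same time is an upper bound for $\tau_i(x)$.

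\begin{lemma}\label{lem:mono}
Consider two epidemics with the same local data, first seed and Poisson processes. Suppose that there are nondecreasing functions $\phi_e$ such that their route clocks satisfy $\Theta_e(t)\le\phi_e(\Lambda_i(t))$ and $\Theta'_e(t)\ge\phi_e(\Lambda'_i(t))$ for all $t$ and all $e=ik$. Then every individual is infected in the second epidemic no later than in the first.
\end{lemma}

\begin{proof}
Only finitely many seeds are delivered. Suppose that one is delivered earlier in the first epidemic than in the second. Take the earliest such delivery, at time $t$, from a point $\xi$ of route $e=ik$. The value $\Lambda_i(t)$ depends only on seeds delivered before $t$, and these come no later in the second epidemic. So $\Lambda'_i(t)\ge\Lambda_i(t)$, and $\Theta'_e(t)\ge\Theta_e(t)\ge\xi$, a contradiction.
\end{proof}

\section{Proof of Theorems~\ref{thm:law} and~\ref{thm:perc}}\label{app:main}

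\subsection{Lower bound on the arrival time}

We prove Theorem~\ref{thm:perc}(a). Fix a possible value $W$ of $W^+$ with row sums at most $\eta$, and let $F=\{W^+=W\}$. Put
\[
\theta=\lambda_+(1+1/\ell),\qquad z=M(\ell+1).
\]
The definition of $\kappa$ gives $1+\ln(4z^2)\le\kappa\ell<\ell$. In particular $z\eta\le1/2$. For an exposure function write $\hat\Lambda=\int_0^\infty e^{-\theta t}d\Lambda(t)=\theta\int_0^\infty e^{-\theta t}\Lambda(t)\,dt$. By (R1) and \eqref{eq:sandwich},
\begin{equation}\label{eq:laplace}
\frac1{n_k}\sum_{v\in V_k}\hat\Lambda^v\le\frac{M\theta}{\theta-\lambda_+}=z,\qquad\hat\Lambda_k\le\sum_se^{-\theta t_s}\hat\Lambda^{v_s},
\end{equation}
where the last sum is over the seeds in $k$. Let $u_i=\E[\hat\Lambda_i\mid F]\le b_i$.

\begin{lemma}\label{lem:mecke}
Let $e=ik$ be a route, and let $f\ge0$ be a function on $V_k$ with average $\bar f$. Then
\[
\E\Big[\sum_{\text{seeds $s$ delivered along }e}e^{-\theta t_s}f(v_s)\,\Big|\,F\Big]\le\bar f\,u_iW_e.
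\]
\end{lemma}

\begin{proof}
Only points in $(0,b_e]$ can be delivered, so the sum is empty if $W_e=0$. Suppose that $W_e>0$. Then $F=F'\cap\{\Pi_e\text{ has a point in }(0,2b_e]\}$, where $F'$ depends only on the other routes.

For $\xi\le b_e$, let $t(\xi)\le\infty$ be the time at which $\Lambda_i$ reaches $\xi$. The points of $\Pi_e$ in $[\xi,\infty)$ are not delivered before $t(\xi)$, so $t(\xi)$ does not depend on them. The Mecke formula \cite[Theorem 4.1]{LP17} states that a Poisson process $\Pi$ with intensity measure $\nu$ satisfies $\E\sum_{p\in\Pi}g(p,\Pi)=\int\E g(p,\Pi+\delta_p)\,\nu(dp)$ for $g\ge0$. Adding a point at $\xi$ makes the route present and leaves $t(\xi)$ unchanged. Therefore
\[
\E\Big[\one_F\sum_se^{-\theta t_s}f(v_s)\Big]=\rho_e\bar f\int_0^{b_e}\E\big[\one_{F'}e^{-\theta t(\xi)}\big]\,d\xi.
\]
A point in $(b_e,2b_e]$ also makes the route present, and such points are independent of $F'$ and $t(\xi)$. Hence
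\[
\E\big[\one_Fe^{-\theta t(\xi)}\big]\ge(1-e^{-\rho_eb_e})\,\E\big[\one_{F'}e^{-\theta t(\xi)}\big].
\]
Finally, $\int_0^{b_e}e^{-\theta t(\xi)}d\xi\le\hat\Lambda_i$ by a change of variables, and $\rho_e/(1-e^{-\rho_eb_e})\le\rho_e+1/b_e=W_e$.
\end{proof}

Apply the lemma with $f(v)=\hat\Lambda^v$. Since $v_0$ is uniform and independent of $F$, \eqref{eq:laplace} gives
\[
u_k\le z\Big(\one_{k=o}+\sum_iu_iW_{ik}\Big).
\]
The matrix $zW$ has row sums at most $1/2$ and $u$ is finite, so iteration yields
\begin{equation}\label{eq:u}
u_k\le z\sum_{m\ge0}(zW)^m(o,k).
\end{equation}
Let $S_j=\sum_se^{-\theta t_s}$, summed over the seeds in $j$. The lemma with $f=1$ gives $\E[S_j\mid F]\le\sum_iu_iW_{ij}\le\sum_m(zW)^m(o,j)$. We have $S_j\ge e^{-\theta\tau_j(x)}$ and $\hat\Lambda_j\ge xe^{-\theta\tau_j(x)}$. By Lemma~\ref{lem:dist}(a),
\[
(1+x)\,\E\big[e^{-\theta\tau_j(x)}\mid F\big]\le4z\,e^{-D(zW)}.
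\]
If $D(W)=\infty$, then $\tau_j(x)=\infty$ almost surely on $F$. Otherwise, Lemma~\ref{lem:dist}(b) and $H^+\ge D(W)\ge\ell$ give
\[
\E\big[e^{-\theta\tau_j(x)}\mid F\big]\le\exp\Big(-\Big(1-\frac{\ln(4z^2)}\ell\Big)H^+\Big).
\]
The event in (a) implies $\theta\tau_j(x)<(1-\kappa+1/\ell)H^+-y$. Markov's inequality and $1+\ln(4z^2)\le\kappa\ell$ bound its probability by $e^{-y}$. \qed

\subsection{Upper bound on the arrival time}\label{app:upper}

We prove Theorem~\ref{thm:perc}(b). Condition on $v_0$ and on $W^-=W$, and write $h=h_W$. We may assume that $h(o)>0$.

For a retained route $e=ik$, let $\xi_e\le a_e$ be the first point of $\Pi_e$ with a good mark. These variables are conditionally independent. Points with good marks have an intensity $\nu\ge\pi\rho_e$. For $0\le\xi\le a_e$, therefore,
\begin{equation}\label{eq:tail}
\Pr(\xi_e>\xi)=\frac{e^{-\nu\xi}-e^{-\nu a_e}}{1-e^{-\nu a_e}}\le\min\{e^{-\nu\xi},\,1-\xi/a_e\}\le e^{-\pi W_e\xi/2}.
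\end{equation}

Define $\kappa_1>0$ by $(2\eta)^{\kappa_1}=\pi/(5M)$, and let $p=1+\kappa_1$. Since $\kappa<1$ forces $\ell>4\ln5$, we have $2\kappa_1\le\kappa$ and $\ln M\le\kappa_1\ell$. For $i\ne j$ with $h(i)>0$, let
\[
\cA_i=\{k:W_{ik}>0,\ h(k)\ge h(i)/(2\eta)\}.
\]
The terms outside $\cA_i$ contribute at most $h(i)/2$ to $\sum_kW_{ik}h(k)=h(i)$. So $\cA_i$ is nonempty, and
\[
\sum_{k\in\cA_i}W_{ik}h(k)^p\ge\tfrac12(2\eta)^{-\kappa_1}h(i)^p.
\]
Let $k(i)\in\cA_i$ minimize $\xi_{ik}h(k)^{-p}$. By \eqref{eq:tail}, the minimum is stochastically dominated by an exponential variable of rate $\frac\pi4(2\eta)^{-\kappa_1}h(i)^p$. Also $h(k(i))^{-p}\le(2\eta)^ph(i)^{-p}$. Hence
\begin{equation}\label{eq:step}
\E\big[M(1+\xi_{ik(i)})\,h(k(i))^{-p}\big]\le M\Big((2\eta)^p+\frac4\pi(2\eta)^{\kappa_1}\Big)h(i)^{-p}\le h(i)^{-p}.
\end{equation}

Start at $i$ and repeatedly apply the map $k(\cdot)$. The value of $h$ increases strictly, so this chain ends at $j$. Let $P_i$ be the product of $M(1+\xi_e)$ over its routes, with $P_j=1$. For $k\in\cA_i$, the variable $P_k$ depends only on routes out of communities with a larger value of $h$ than $i$. It is therefore independent of the routes out of $i$. Induction in decreasing order of $h$, using \eqref{eq:step}, gives $\E P_i\le h(i)^{-p}$.

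A good vertex of $o$ is infected by time $\sigma$. Suppose that a good vertex of $i$ is infected by time $t'$, and let $e=ik(i)$. Since $\xi_e\le\min\{a_i,B_e\}$, \eqref{eq:good} shows that a good vertex of $k(i)$ is infected by time $t'+\lambda_-^{-1}\ln(M(1+\xi_e))$. Following the chain, we find that
\begin{equation}\label{eq:goodseed}
\text{a good vertex of $j$ is infected by time }\sigma+\lambda_-^{-1}\ln P_o,\qquad\E P_o\le e^{(1+\kappa_1)D(W)}.
\end{equation}
One more application of \eqref{eq:good} gives
\[
\E e^{\lambda_-(\tau_j(x)-\sigma)}\le M(1+x)e^{(1+\kappa_1)D(W)}\le e^{(1+\kappa)H^-},
\]
where we used $\ln M\le\kappa_1\ell\le\kappa_1D(W)$. Markov's inequality proves (b). \qed

\subsection{Row sums and busy routes}

A row sum of $W^+$ is at most $\rho+S$, where $S=\sum_e\omega_e/b_e$ and the $\omega_e$ are independent indicators with $\E\omega_e\le2\rho_eb_e$. Since $a_*\le b_e$ and $e^t-1\le2t$ on $[0,1]$, we have $\E e^{a_*S}\le e^{4a_*\rho}$. Markov's inequality and a union bound over the rows prove (c) for $W^+$. The proof for $W^-$ is the same, with $a_e$ in place of $b_e$. This completes the proof of Theorem~\ref{thm:perc}.

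\begin{proof}[Proof of Theorem~\ref{thm:law}]
We prove slightly more, allowing thresholds $B_e$ with $\min_e\rho_ea_e/\ln K\to\infty$. Fix $\delta>0$ and the corresponding constants $M$ and $\pi$. Except with probability $K^2e^{-\pi\min_e\rho_ea_e}\to0$, every route is retained in $W^-$, and hence in $W^+$. Then $R\le W^\pm\le2R$, so that
\[
D_j\ge D(W^\pm)\ge D(2R)\ge(1-o(1))D_j
\]
by Lemma~\ref{lem:dist}(b). Apply Theorem~\ref{thm:perc} with $\eta=2\rho$ and $y=\sqrt\ell$. We have $\kappa\to0$ and $y=o(D_j)$, because $D_j\ge\ln(1/\rho)$. A large outbreak has probability bounded away from zero, and on it $\sigma$ is bounded in probability. So conditioned on a large outbreak, w.h.p.
\[
\frac{1-o(1)}{\lambda+\delta}\le\frac{\tau_j(x)}{D_j+\ln(1+x)}\le\frac{1+o(1)}{\lambda-\delta}.
\]
Since $\delta$ is arbitrary, \eqref{eq:law} follows.
\end{proof}

\section{Interventions}\label{app:int}

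\begin{proof}[Proof of Theorem~\ref{thm:policy}]
(a) Under the policy, $q\min\{\Lambda_i,B_e\}\le\Theta_e\le\Lambda_i$. By Lemma~\ref{lem:mono}, the epidemic is no faster than the unrestricted one, and no slower than the one with rates $qR$ and thresholds $B_e$. The proof of Theorem~\ref{thm:law} applies to both. It remains to bound $D(qR)$ by Lemma~\ref{lem:dist}(b).

(b) The epidemic agrees with the unrestricted one until the ban. If $D_j\ge(1+\delta)\ln B$, then \eqref{eq:good} shows that w.h.p.\ $\lambda\tau_o(B)\le(1+o(1))D_j/(1+\delta)$. By Theorem~\ref{thm:law}, the ban precedes the arrival in $j$.

Now let $D_j\le(1-\delta)\ln B$. By \eqref{eq:u}, $\E[e^{-\theta\tau_o(B)}\mid F]\le u_o/B\le2z/B$. Here $\ln z=o(\ell)$ and $\ell\le\ln B$, so w.h.p.\ $\lambda\tau_o(B)\ge(1-o(1))\ln B$. By \eqref{eq:goodseed}, a good vertex of $j$ is infected by time $(1+o(1))D_j/\lambda$, which is before the ban. Then \eqref{eq:good} gives the upper bound in \eqref{eq:law}, and Lemma~\ref{lem:mono} gives the lower bound.

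(c) Route $e$ can be crossed only if $\Pi_e$ has a point in $(0,B]$. These events are independent and have probability at most $\rho_eB$. Every infected community is the end of a self-avoiding path of such routes from $o$. The expected number of these paths is at most $\sum_m(\rho B)^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
Use the same Poisson processes for all $\alpha$, and multiply the route clocks by $n^{-\alpha}$. Since $\Lambda_i\le b_i$, the clocks under the policy satisfy
\[
n^{-\alpha}\Lambda_i\ge\Theta_e\ge n^{-\alpha}\min\{\Lambda_i,\epsilon b_i\}\ge n^{-\alpha-s}\Lambda_i.
\]
Lemma~\ref{lem:mono} gives the stated comparisons, and shows that $Z_\alpha$ and $\tau_\alpha$ are monotone in $\alpha$. For any monotone function $f$,
\[
\int_{\alpha_1}^{\alpha_2}|f(\alpha+s)-f(\alpha)|\,d\alpha\le s\,|f(\alpha_2+s)-f(\alpha_1)|.
\]
This proves both integral bounds.
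\end{proof}

\section{Erd\H{o}s--R\'enyi Communities}\label{app:er}

We prove Proposition~\ref{prop:er}. Consider one community of size $n$, and fix $\delta\in(0,\lambda)$ and $A>0$. We show that (R1) and (R2) hold with probability $1-O(n^{-A})$, which suffices for a union bound over communities.

We compare with the branching process in which an individual has $\Bin(n,c/n)$ contacts. A contact becomes a child at its transmission time, if this is less than the infectious period. The mean offspring measure is $\mu(dt)=c\beta e^{-\beta t}\Pr(L>t)\,dt$. Let $\hat\mu(\theta)=\int e^{-\theta t}\mu(dt)$, so that $\hat\mu(\lambda)=1$.

\paragraph{Condition (R1).}
For $\theta>\lambda$ let $Y_v(\theta)=\sum_ue^{-\theta d(v,u)}$. Since
\[
\Lambda^v(t)\le\sum_u(t-d(v,u))_+\le\theta^{-1}e^{\theta t}Y_v(\theta),
\]
it suffices to bound the average of $Y_v(\lambda+\delta)$ by a constant.

Exploring the graph in order of infection shows that $Y_v(\theta)$ is stochastically dominated by the sum $Y$ of $e^{-\theta t}$ over all birth times $t$ of the branching process. Its mean is $1/(1-\hat\mu(\theta))$. Fix $m'\in(\hat\mu(\theta),1)$. The contribution $\zeta$ of the first generation is at most the number of contacts, so $\E e^{s\zeta}\le e^{m's}$ for all small $s\ge0$, uniformly in $n$. Induction on the number of generations gives $\E e^{sY}\le e^{s/(1-m')}$ for small $s\ge 0$. Hence, with probability $1-O(n^{-A})$, all degrees and all $Y_v(\lambda+\delta/2)$ are at most $C\ln n$.

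On this event, let $t_0=(2/\delta)\ln(C\ln n)$. The vertices $u$ with $d(v,u)>t_0$ contribute at most $1$ to $Y_v(\lambda+\delta)$. The ball $\{u:d(v,u)\le t_0\}$ together with its neighbors has at most $P$ vertices, where $P$ is a power of $\ln n$.

Let $Y'_v$ be the contribution of the ball if this size bound holds, and $0$ otherwise. Take $k=\lceil A\ln n\rceil$ independent uniform vertices and explore their balls in turn. Abandon an exploration once it has met more than $P$ vertices. Given the earlier explorations, the next one meets a previously met vertex with probability $O(kP^2/n)$, and until then it is dominated by the branching process. Since $Y'_v\le P$, its conditional mean is at most $\bar y=1+1/(1-\hat\mu(\lambda+\delta))$ for large $n$. Therefore $\E(n^{-1}\sum_vY'_v)^k\le\bar y^k$. By Markov's inequality, the average exceeds $e\bar y$ with probability at most $n^{-A}$.

\paragraph{Condition (R2).}
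Let $S_g$ be a sum of $g$ independent variables with law $e^{-\lambda t}\mu(dt)$, and let $\bar t$ be their mean. The expected number of individuals of generation $g$ born during $[1,T]$ is $\E[e^{\lambda S_g};1\le S_g\le T]$. Take $T=(1+\delta')g\bar t$, with $\delta'$ small and then $g$ large. By the law of large numbers, this expectation exceeds $3m$, where $m=e^{(\lambda-\delta)T}>1$. For suitable constants $\Delta\ge2$ and $\epsilon_1>0$, it still exceeds $3m$ if each individual has only $\min\{\Delta,\Bin(\lceil(1-\epsilon_1)n\rceil,c/n)\}$ contacts.

Call such a truncated tree of $g$ generations a \emph{block}. Its \emph{offspring} are its members of generation $g$ born during $[1,T]$. As long as fewer than $\epsilon_1n$ vertices have been met, we can explore a block from any unexplored vertex, using only vertices not yet met. These blocks are independent and identically distributed, and each meets at most $\Delta^{g+1}$ vertices.

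An \emph{attempt} from $v$ proceeds in rounds $r=0,1,\dots$, with $v$ as the first root. In round $r$ we explore blocks from $\lceil m^r\rceil$ roots, and keep $\lceil m^{r+1}\rceil$ of their offspring as the next roots. The attempt fails if there are not enough offspring. Since $\lceil m^{r+1}\rceil\le2m\lceil m^r\rceil$, Hoeffding's inequality bounds the failure probability in round $r$ by $e^{-c_1m^r}$ for a constant $c_1>0$. So with probability at least $\pi'=\prod_r(1-e^{-c_1m^r})>0$, the rounds continue until the number of roots is a fixed fraction of $n$.

If round $r$ succeeds, at least $m^{r+1}/\Delta^g$ roots have an offspring. The chains from these roots to their offspring are disjoint. Each of them contributes at least one unit of exposure by time $(r+1)T$. Hence $\Lambda^v((r+1)T)\ge m^{r+1}/\Delta^g$. A successful attempt thus shows that $v$ is good, with $M=m\Delta^g$ and a range proportional to $n$. To make the range independent of $\delta$, stop at a small enough fraction of $n$ and finish with the blocks for $\delta=\lambda/2$. This takes a bounded number of further rounds, fails with exponentially small probability, and only enlarges $M$.

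Next make attempts from $k=\lceil C\ln n\rceil$ independent uniform vertices in turn. For any $A'$ there is $C'$ such that an attempt fails in a round with $m^r\ge C'\ln n$ with probability at most $n^{-A'}$. An attempt that fails earlier meets only $O(\ln n)$ vertices. So the probability that none of the $k$ vertices is good is at most $(1-\pi'/2)^k+kn^{-A'}$. If fewer than $\pi'n/4$ vertices are good, the conditional probability of this event is at least $(1-\pi'/4)^k$. Choosing $C$ and then $A'$ large shows that (R2) holds with $\pi=\pi'/4$, except with probability $O(n^{-A})$.

\paragraph{Take-off.}
For fixed $g'$, the first $g'$ generations of the outbreak from $v_0$ converge in distribution to those of a supercritical branching process. Their infection times and total exposure are bounded in probability. So on a large outbreak, generation $g'$ is nonempty w.h.p. For each $k$, the limiting probability that it is nonempty with fewer than $k$ members tends to $0$ as $g'\to\infty$. Attempts from $k$ of its members find a good vertex with probability at least $1-(1-\pi'/2)^k-o(1)$. Hence $\sigma$ is bounded in probability on a large outbreak. \qed

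\section{Explicit Itineraries}\label{app:itin}

We prove Theorem~\ref{thm:itin}. Fix a small $\delta>0$ and write $\ell=\ln(1/\rho)$. Constants may depend on $\delta$, except those hidden in $O(\delta)$. The assumptions give $n_i\ge\rho^{-1}\ln^4n$ and $D_j\le n\ln n$.

\subsection{Counting chains of infections}

Let $\theta=\lambda+\delta$, and let $\Sigma$ be the sum of $e^{-\theta t}$ over the infection times $t$ of residents of $j$. We show that for a constant $z$,
\begin{equation}\label{eq:chains}
\E\Sigma\le z\sum_{m\ge0}(zR)^m(o,j).
\end{equation}
Since $(1+x)e^{-\theta\tau_j(x)}\le2\Sigma$, Lemma~\ref{lem:dist} and Markov's inequality then give $\theta\tau_j(x)\ge(1-o(1))(D_j+\ln(1+x))$ w.h.p. This is the required lower bound.

Give each ordered pair of individuals a Poisson clock of rate $\beta$. An infection in $V_j$ ends a chain of distinct individuals $v_0,\dots,v_r$, in which $v_{a-1}$ infects $v_a$ at location $k_a$ at time $t_a$. Put $t_0=0$ and $s_a=t_a-t_{a-1}$. Step $a$ requires the following:
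\begin{itemize}
\item $v_{a-1}v_a$ is an edge of $G_{k_a}$, and both individuals are in $k_a$ at time $t_a$;
\item the infectious period of $v_{a-1}$ exceeds $s_a$, and the clock of the pair rings at $t_a$;
\item if both individuals stay in $k_a$ throughout $[t_{a-1},t_a]$, the clock does not ring in $(t_{a-1},t_a)$.
\end{itemize}
Given the itineraries, the steps involve independent edges, clocks and infectious periods. So $\E\Sigma$ is at most a sum over chains and locations, in which step $a$ contributes
\[
\frac{c\beta}{n_{k_a}}\,e^{-(\gamma+\theta)s_a}\,ds_a,
\]
times $e^{-\beta s_a}$ if both individuals stay, subject to the constraints on the locations.

For $0<a<r$, call $v_a$ \emph{sedentary} if it is at home throughout $[t_{a-1},t_{a+1}]$. Call all other members of the chain, including $v_0$ and $v_r$, \emph{marked}. We keep the factor $e^{-\beta s_a}$ only for steps between two sedentary individuals. The itineraries are independent, so we can then average and sum over each $v_a$ separately, together with the factor $1/n_{k_a}$.

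A sedentary individual contributes at most $\one\{k_{a+1}=k_a\}$. For marked individuals, note that a resident of $i$ is in $k\ne i$ with probability at most $\rho_{ik}/\rho_H$. This holds in stationarity, and also given that it was outside $k$ at an earlier time. Using $n_i\rho_{ik}=n_k\rho_{ki}$, a marked $v_a$ with $0<a<r$, $k_a=k$ and $k_{a+1}=k'$ contributes at most:
\begin{itemize}
\item $C\rho(1+s_a+s_{a+1})$, if $k'=k$ and its home is $k$;
\item $C\sum_i\rho_{ki}\le C\rho$, if $k'=k$ and its home is elsewhere;
\item $C\rho_{kk'}$, if $k'\ne k$ and its home is $k$ or $k'$;
\item $C\sum_i\rho_{ki}\rho_{ik'}$, if $k'\ne k$ and its home is elsewhere.
\end{itemize}
The total is at most $C(1+s_a)(1+s_{a+1})Q(k,k')$, where $Q=\rho I+R+R^2$. In the same way, $v_0$ contributes at most $C(I+R)(o,k_1)$, and $v_r$ at most $C(I+R)(k_r,j)$.

Now integrate over the $s_a$. A step between two sedentary individuals gives $c\beta/(\beta+\gamma+\theta)=c\beta/(c\beta+\delta)<1$. Any other step gives at most a constant, and there are at most two such steps between consecutive marked individuals. Summing over the number of steps between them therefore gives a constant. For some constant $z_1\ge1$, we obtain
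\[
\E\Sigma\le C\Big[(I+R)\sum_{m\ge0}(z_1Q)^m(I+R)\Big](o,j).
\]
Once $z_1\rho\le1/2$, the coefficient of $R^p$ in $\sum_m(z_1Q)^m$ is at most $2(4z_1)^p$. This proves \eqref{eq:chains}.

\subsection{Growth and export}

Choose an integer $\Delta$ and $\epsilon>0$ such that, for large $n$, the variable $\min\{\Delta,\Bin(m,c/n_k)\}$ has mean at least $c-\delta$ whenever $m\ge(1-(\Delta+2)\epsilon)n_k$. Call community $k$ \emph{saturated} once $\epsilon n_k$ of its residents have been infected.

The number of residents of $k$ who are away at some moment of a given unit interval is a sum of independent indicators with mean $O(\rho n_k)$. So is the number of visitors to $k$. By Chernoff's bound, w.h.p.\ both numbers stay below $\epsilon n_k/(\Delta+1)$ for all $k$ up to time $n^2$. We stop all processes if this fails, and at time $n^2$.

When an individual $u$ is for the first time infectious in location $k$, we reveal its $G_k$-edges to all susceptible individuals. These edges have not been examined before. If $u$ has just been infected at home, or is a visitor, it \emph{claims} up to $\Delta$ of these neighbors, among the residents of $k$ who are at home and unclaimed. We call these \emph{home claims} and \emph{visitor claims}, respectively. A claim ends when the claimed individual is infected, when $u$ recovers, or when one of the two leaves $k$. In an unsaturated community at least $(1-(\Delta+2)\epsilon)n_k$ residents are available, so $u$ makes at least $c-\delta$ claims in expectation. Every live claim transmits at rate $\beta$.

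Let $\Gamma=\ln^2n$. Suppose that $J$ is a nondecreasing jump process with jumps at most $\Delta$ and continuous compensator $\tilde J$. For a small constant $s>0$, both $e^{s(J-(1+\delta)\tilde J)}$ and $e^{s((1-\delta)\tilde J-J)}$ are supermartingales. Hence, except with probability $2e^{-s\Gamma}$,
\begin{equation}\label{eq:mart}
(1-\delta)\tilde J(t)-\Gamma\le J(t)\le(1+\delta)\tilde J(t)+\Gamma\quad\text{for all }t.
\end{equation}
We use \eqref{eq:mart} for polynomially many processes, so w.h.p.\ it holds for all of them.

For a deterministic set $\cB$ of communities, let $N_\cB(t)$ be the number of their residents who have been infected \emph{at home} by time $t$.

\begin{lemma}[Growth]\label{lem:growth}
There are constants $C_1$ and $\lambda'=\lambda-O(\delta)$ with the following property. If $N_\cB(t_0)\ge C_1\Gamma$, then $N_\cB(t)\ge e^{\lambda'(t-t_0-1)}$ for $t\ge t_0$, as long as no member of $\cB$ is saturated.
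\end{lemma}

\begin{proof}
Write $N=N_\cB$, and let $X$ be the number of live home claims in $\cB$. Since claims transmit at rate $\beta$, \eqref{eq:mart} gives
\begin{equation}\label{eq:NX}
N(t)\ge(1-\delta)\beta\int_0^tX-\Gamma.
\end{equation}
At least $(c-O(\delta))N-O(\Gamma)$ home claims have been made. At most $N$ of them have ended by infection. The number ended by recovery or departure has compensator at most $(\gamma+2\rho)\int X$. By \eqref{eq:mart} and \eqref{eq:NX}, it is at most $(\gamma/\beta+O(\delta))N+O(\Gamma)$. Since $c-1-\gamma/\beta=\lambda/\beta$, we get
\[
X\ge(\lambda/\beta-O(\delta))N-O(\Gamma).
\]
If $C_1$ is large, the last term can be absorbed for $t\ge t_0$, and \eqref{eq:NX} gives $N(t)\ge f(t):=\lambda'\int_{t_0}^tN-\Gamma$. Now $f'\ge\lambda'f$ and $f(t_0+1)\ge1$. This proves the claim for $t\ge t_0+1$, and it is trivial for smaller $t$.
\end{proof}

For deterministic sets $\cA$ and $\cB$, give each resident of $k\in\cB$ the weight $\rho_k(\cA)=\sum_{l\in\cA}\rho_{kl}\le1$. Let $\Psi(t)$ be the total weight of the residents of $\cB$ infected by time $t$, at any location.

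\begin{lemma}[Export]\label{lem:export}
We have $\Psi(t)\le C_2(N_\cA(t+3)+\Gamma)$ for a constant $C_2$, unless a member of $\cA$ is saturated by time $t+3$.
\end{lemma}

\begin{proof}
Consider a pool of size $X\ge0$, filled by an input $J^{\rm in}$ and depleted by losses and removals. Suppose that the losses have compensator at most $C\int X$. Suppose also that the removals are bounded by an output process $J^{\rm out}$, whose compensator is at least $C^{-1}\int X$. For $t'\in[t,t+1]$, the input $J^{\rm in}(t)$ is at most $X(t')$ plus the losses and removals up to time $t+1$. Averaging over $t'$ and using \eqref{eq:mart}, we get
\begin{equation}\label{eq:pool}
J^{\rm in}(t)\le C'\big(J^{\rm out}(t+1)+\Gamma\big).
\end{equation}
We apply this to three pools.
\begin{enumerate}
\item The first is the weight of infectious residents of $\cB$ who were infected abroad, outside $\cA$, and are still on that trip. Losses are recoveries. The output is the weight that returns home, which it does at rate $\rho_H$.
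\item The second is the weight of infectious residents of $\cB$ who were infected at home or came home from the first pool, and have not left since. Losses are recoveries and departures to communities outside $\cA$. The output is the \emph{number} of departures to $\cA$. Its rate equals the size of the pool, and each such departure removes weight at most $1$.
\item The third is the number of live visitor claims in $\cA$. Losses are due to recovery or movement, and the output is $N_\cA$.
\end{enumerate}
Let $V(t)$ count the outputs of the second pool, together with the residents of $\cB$ who are infected while visiting $\cA$. Every infected resident of $\cB$ enters one of the first two pools or is counted by $V$. So two applications of \eqref{eq:pool} give $\Psi(t)\le C(V(t+2)+\Gamma)$. Each event counted by $V$ is the first time that the individual is infectious in the community visited. Before saturation, it thus produces at least $c-\delta$ visitor claims in expectation. By \eqref{eq:mart}, and \eqref{eq:pool} for the third pool, $V(t+2)\le C(N_\cA(t+3)+\Gamma)$.
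\end{proof}

\subsection{Reaching the target}

Write $h=h_R$. For $i\ne j$ we have $\sum_k\rho_{ik}h(k)/h(i)=1$. On a route, $h(k)/h(i)\le1/\rho_{ik}\le n$. The terms with $h(k)/h(i)<1/(2\rho)$ contribute at most $1/2$. Group the others by the integer part of $\ln(h(k)/h(i))$. There are at most $\ln n$ groups, so there is an integer $s(i)\in[\ell-2,\ln n]$ with
\begin{equation}\label{eq:scale}
\rho_i\big(\{k:h(k)\ge e^{s(i)}h(i)\}\big)\ge\frac{e^{-s(i)}}{6\ln n}.
\end{equation}
For integers $0\le r\le D_j$, let
\[
\cB_r=\{k:h(k)\ge e^rh(o)\},\qquad\cB_{r,s}=\{k\in\cB_r\setminus\{j\}:s(k)=s\}.
\]
There are polynomially many such sets. Let $T_r$ be the first time that $N_{\cB_r}\ge2C_1\Gamma\ln n$ or a member of $\cB_r$ is saturated. Call a set $\cB$ \emph{established} if $N_\cB\ge C_1\Gamma$ or one of its members is saturated.

At time $T_r$, either $\{j\}$ or some $\cB_{r,s}$ is established. Consider the second case. By \eqref{eq:scale} and $h\le1$, we have $r+s\le D_j$. By Lemma~\ref{lem:growth}, within a further time $s/\lambda'+O(\ln\ln n)$, either $N_{\cB_{r,s}}\ge e^s\ln^5n$ or some $k\in\cB_{r,s}$ is saturated. Apply Lemma~\ref{lem:export} with $\cB=\cB_{r,s}$ and $\cA=\cB_{r+s}$. In the first alternative, \eqref{eq:scale} gives $\Psi\ge\frac16\ln^4n$. In the second, $k$ has at least one route into $\cA$, so $\Psi\ge\epsilon n_k\rho_k(\cA)\ge\epsilon\ln^4n$. Either way, three time units later $N_\cA$ is at least a constant times $\ln^4n$, or a member of $\cA$ is saturated. Thus
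\[
T_{r+s}\le T_r+s/\lambda'+O(\ln\ln n).
\]
Since $s\ge\ell-2\gg\ln\ln n$, iteration shows that $\{j\}$ is established by time $T_0+(1+o(1))D_j/\lambda'$.

It remains to bound $T_0$. Run the epidemic until time $t_1=5\lambda^{-1}\ln\ln n$ or until $\ln^4n$ individuals have been infected. The probability that one of them, or one of their neighbors, is away from home during $[0,t_1]$ is $O(\rho t_1\ln^4n)=o(1)$. Also $\ln^8n=o(n_o)$. So w.h.p.\ this part of the epidemic coincides with the usual branching approximation on $G(n_o,c/n_o)$, as in \cite{BHZ25}. On survival, the number of births in that process by time $t$, divided by $e^{\lambda t}$, converges almost surely to a positive limit \cite{Ner81}. Hence w.h.p.\ it has either died out with fewer than $\ln^4n$ births, or reached $\ln^4n$ births, by time $t_1$. It follows that a large outbreak has probability bounded away from zero, and that on it $T_0\le t_1=o(D_j)$ w.h.p.

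Finally, $x<\epsilon n_j$ for large $n$. Lemma~\ref{lem:growth} for $\{j\}$ therefore gives, w.h.p.\ on a large outbreak,
\[
\tau_j(x)\le(1+o(1))\,\frac{D_j+\ln(1+x)}{\lambda'}.
\]
Letting $\delta\to0$ proves \eqref{eq:law}. The proof of Lemma~\ref{lem:growth} uses only upper bounds on the rates of movement and on the numbers of absent residents and visitors. These survive a freeze, so the upper bound holds if the freeze comes after $\{j\}$ is established. This proves the last statement of the theorem. \qed

\end{document}
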